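\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\Hk}{H^{\infty}_{(k)}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\pP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

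\title{The continuity points of superoptimal meromorphic approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cA_k\Phi$ be the superoptimal approximant, with at most $k$ poles in the unit disc, of an $m\times n$ matrix-valued function $\Phi$. For $k=0$, Peller and Young found sufficient conditions for the continuity of $\cA_k$ and of the superoptimal singular values, and some necessary conditions for square functions. We give necessary and sufficient conditions for all $m$, $n$ and $k$. They are stated in terms of an integer, the \emph{excess} of $\Phi$, which equals $\ind T_{\Phi-\cA_k\Phi}-2k-n$ when the error is square and invertible. In $VMO$ and in the Besov classes $B_p^{1/p}$, $0<p<\infty$, the continuity points of $\cA_k$ are the functions of excess zero. In separable H\"older classes one must require in addition that no superoptimal singular value vanish. We also show that the superoptimal singular values can be discontinuous. We determine where this happens, and we prove that the first discontinuous one has upper limit equal to its predecessor.
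\end{abstract}

\maketitle

\section{Introduction}

Let $\varphi$ be a continuous function on the unit circle $\T$, and let $\cA_k\varphi$ be its best uniform approximant with at most $k$ poles in the unit disc $\D$. To compute $\cA_k\varphi$ from inexact data, one needs to know whether it depends continuously on $\varphi$. In the uniform norm, $\cA_0$ is discontinuous at every $\varphi\notin H^\infty$, by a theorem of Merino and Papadimitrakis (see \cite{Pa}). In many algebras of smooth functions, however, $\cA_0$ is continuous at such a $\varphi$ exactly when the largest singular value of the Hankel operator $H_\varphi$ is simple. This is due to Peller \cite{Pe2}; see also \cite{HTG} for $k>0$.

For an $m\times n$ function $\Phi$, best approximants are rarely unique, and $\cA_k\Phi$ is taken to be the \emph{superoptimal} one. It is well defined if $H_\Phi$ is compact and $s_k(H_\Phi)<s_{k-1}(H_\Phi)$. The singular values $t_0\geq t_1\geq\dots$ of the error $\Phi-\cA_k\Phi$ are then constant on $\T$.

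The continuity problem for matrix-valued functions was taken up by Peller and Young \cite{PY3} for $k=0$. They proved that, in any algebra satisfying five natural axioms, $\cA_0$ is continuous at $\Phi$ if all the $t_j$ are non-zero and all the ``thematic indices'' of the error equal $1$. In the Besov class $B_1^1$ they could allow some $t_j$ to vanish. They obtained necessary conditions for square functions, and a sufficient condition for the continuity of the $t_j$. Two questions remained, and we know of no later answer to either. \emph{Which functions are the continuity points of superoptimal approximation? Are the superoptimal singular values continuous?}

The number $t_0=s_k(H_\Phi)$ is certainly continuous. The next one need not be.

\begin{ex}\label{theEx}
The trigonometric polynomials
\[
\Phi_\eps=\begin{pmatrix}\bar z^2\cos\eps&-\bar z\sin\eps\\ \bar z\sin\eps&\cos\eps\end{pmatrix},\qquad 0\leq\eps<\pi,
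\]
are unitary-valued. They map $(1,0)^t$ and $(z\cos\eps,-\sin\eps)^t$ into $H^2_-$. Both columns are therefore maximizing vectors of $H_{\Phi_\eps}$, and every best analytic approximant annihilates them. For $\eps>0$ they are pointwise independent, so $\cA_0\Phi_\eps=0$ and $t_1(\Phi_\eps)=1$. But $\cA_0\Phi_0=\diag(0,1)$ and $t_1(\Phi_0)=0$. Behind this is the instability of partial indices found by Gohberg and Krein \cite{GK}.
\end{ex}

We answer both questions for all $m$, $n$ and $k$. To each level $\sigma>0$ we attach a finite-dimensional space $\cE^\sigma$, the kernel of $T_W-H_\Phi^*H_\Phi$ for a suitable weight $W$. The \emph{excess} at that level is
\[
e_\sigma(\Phi)=\dim\cE^\sigma-\#\{j:t_j\geq\sigma\}\geq0,
\]
and $e(\Phi)$ is its value for small $\sigma$. For a scalar function with $s_k(H_\varphi)>0$, $e+1$ is the multiplicity of $s_k(H_\varphi)$. For $k=0$, the condition $e=0$ says that all thematic indices equal $1$. Let $\rho$ be the number of non-zero $t_j$. We prove the following.
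\begin{enumerate}
\item The functions $t_0,\dots,t_l$ are all continuous at $\Phi$ if and only if $e_\sigma(\Phi)=0$ for $\sigma>t_l$. The criterion is the same in $L^\infty$ and in each space below (Theorem \ref{mainT}).
\item In $VMO$ and in $B_p^{1/p}$, $0<p<\infty$, the operator $\cA_k$ is continuous at $\Phi$ if and only if $e(\Phi)=0$ (Theorem \ref{mainP}).
\item In an algebra satisfying the axioms of \cite{PY3}, $\cA_k$ is continuous at $\Phi$ if and only if $e(\Phi)=0$ and either $\rho=\min\{m,n\}$ or $\cA_0$ is bounded on functions of size $(m-\rho)\times(n-\rho)$ (Theorem \ref{mainX}).
\end{enumerate}
The last alternative never occurs in the separable H\"older--Zygmund classes or in $B_p^s$ with $s>1/p$. In those spaces, then, the sufficient condition of Peller and Young is necessary for matrices of every shape.

The method comes from Condori's paper \cite{C} on the index of $T_{\Phi-\cA_k\Phi}$. Building on the weights of Treil \cite{T} and of Peller and Treil \cite{PT2}, he studies the extremal vectors of truncations of the weight $(\Phi-\cA_k\Phi)^*(\Phi-\cA_k\Phi)$. He uses them to show that a square invertible error becomes very badly approximable when multiplied on both sides by the denominators of $\cA_k\Phi$. We use the same weights to pass to limits. When there are more extremal vectors than necessary, we insert one more Blaschke--Potapov factor. Turning the direction of this factor makes a superoptimal singular value jump. Sending its zero to $\T$ destroys continuity in norm.

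Section \ref{secBack} collects the results that we quote. The excess is introduced in section \ref{secWeights}, and limits are studied in section \ref{secLimits}. Section \ref{secT} deals with the superoptimal singular values. In section \ref{secNec} we show that positive excess rules out continuity in norm, and in section \ref{secMain} we determine the continuity points of $\cA_k$.

\subsection{Notation and terminology}
We put $r=\min\{m,n\}$ and usually omit matrix sizes from the names of function spaces. In addition:

$s_0(A)\geq s_1(A)\geq\dots$ are the singular values of $A$, $s_{-1}(A)=\infty$, and $\|A\|_{(i)}=s_0(A)+\dots+s_i(A)$;

$\bS_p$ is the Schatten class, and $\bS_\infty$ is the class of compact operators;

$\pP_+$ and $\pP_-$ project $L^2$ onto $H^2$ and $H^2_-=L^2\ominus H^2$, and $\|\cdot\|_2$ is formed with the pointwise Hilbert--Schmidt norm;

$T_F=\pP_+F|H^2$, $H_F=\pP_-F|H^2$ and $\check T_F=\pP_-F|H^2_-$, so that for bounded $F,G$
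\begin{equation}\label{product}
H_{FG}=H_FT_G+\check T_FH_G;
\end{equation}

$\beta_a=(z-a)/(1-\bar az)$, and a \emph{Blaschke--Potapov product of degree $k$} is, up to a constant unitary factor, a product of $k$ factors $\beta_aP+I-P$ with $a\in\D$ and $P$ an orthogonal projection of rank one;

$F\in H^\infty$ is \emph{inner} if its boundary values are isometries, and \emph{co-outer} if $F^tH^2$ is dense in $H^2$;

for $\Psi\in L^\infty$ and $\sigma>0$, $\fS_\Psi^\sigma(\zeta)$ is the spectral subspace of $\Psi(\zeta)^*\Psi(\zeta)$ for $[\sigma^2,\infty)$, $\Pi_\Psi^\sigma(\zeta)$ is the orthogonal projection onto it, and $W_\Psi^\sigma=\max\{\Psi^*\Psi,\sigma^2\}$ in the sense of the functional calculus.

A finite-dimensional subspace of $H^2(\C^n)$ \emph{spans} $\fS_\Psi^\sigma$ if the values at $\zeta$ of a basis span $\fS_\Psi^\sigma(\zeta)$ for a.e. $\zeta\in\T$. By considering minors, one sees that a matrix with entries in $H^2$ has constant rank a.e. on $\T$. It has the same rank in $\D$ outside a discrete set, and smaller rank on that set.

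\section{Background}\label{secBack}

\subsection{Superoptimal approximation}
The class $\Hk$ of bounded functions with at most $k$ poles in $\D$ consists of those $Q\in L^\infty(\M_{m,n})$ for which $\rank H_Q\leq k$. This rank is the sum of the local McMillan degrees of $Q$ at its poles in $\D$. There are Blaschke--Potapov products $B$ and $\Lambda$ of degree $\rank H_Q$ such that
\begin{equation}\label{denoms}
\ker H_Q=BH^2(\C^n),\qquad \ker H_{Q^t}=\Lambda H^2(\C^m).
\end{equation}
The poles of $Q$ are the zeros of $\det B$. The matrix Adamyan--Arov--Krein theorem states that, for $\Phi\in L^\infty$,
\begin{equation}\label{AAK}
\min\{\|\Phi-Q\|_\infty:Q\in\Hk\}=s_k(H_\Phi).
\end{equation}
For these facts see Chapters 2 and 4 of \cite{Pe1}.

A function $Q\in\Hk$ is a \emph{superoptimal approximant} of $\Phi$ if it minimizes the sequence $\{\esssup_\zeta s_j((\Phi-Q)(\zeta))\}_{j\geq0}$ lexicographically. Let
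\[
\cG_k=\{\Phi\in(H^\infty+C)(\M_{m,n}):s_k(H_\Phi)<s_{k-1}(H_\Phi)\},
\]
an open subset of $H^\infty+C$. Every $\Phi\in\cG_k$ has a unique superoptimal approximant $\cA_k\Phi$, and $s_j((\Phi-\cA_k\Phi)(\zeta))$ equals a constant $t_j=t_j(\Phi)$ a.e. (\cite{PY1}, \cite{T}, \cite{PY2}). We suppress $k$ in this notation. Both the error $\Phi-\cA_k\Phi$ and the $t_j$ depend only on $\pP_-\Phi$. We call $U\in H^\infty+C$ \emph{very badly approximable} if $\cA_0U=0$. Quantities attached to such a $U$ always refer to $k=0$.

We shall also use the case of equality in Ky Fan's maximum principle. If $A$ is a matrix and $\Pi$ is an orthogonal projection of rank $l$, then
\begin{equation}\label{KyFan}
s_i(A\Pi)=s_i(A)\text{ for }i<l\quad\Longrightarrow\quad \Pi A^*A=A^*A\Pi,\ \ \|A(I-\Pi)\|=s_l(A).
\end{equation}

\subsection{Thematic factorizations}\label{secThem}
The following results are from \cite{PY1}; see also Chapter 14 of \cite{Pe1}. An inner and co-outer column $v$ has a \emph{completion}, that is, an inner and co-outer $\Theta$ such that $(v\ \ \overline\Theta)$ is unitary-valued. A non-zero $U\in H^\infty+C$ is very badly approximable if and only if
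\begin{equation}\label{thematic}
U=t_0u\,\bar wv^*+\Xi G\Theta^t.
\end{equation}
Here $v$ and $w$ are inner and co-outer columns with completions $\Theta$ and $\Xi$; $u$ is unimodular, $u,\bar u\in H^\infty+C$, and $k_0=\ind T_u>0$; and $G$ is very badly approximable with $\|G\|_\infty\leq t_0$. The second term is absent if $r=1$. One may take for $v$ and $w$ the inner and co-outer factors of $\xi$ and $\bar z\overline{H_U\xi}$, where $\xi$ is any maximizing vector of $H_U$.

Iterating \eqref{thematic} gives the \emph{thematic indices} $k_0,\dots,k_{\rho-1}$, one for each non-zero $t_j$. For every such factorization and every $\sigma>0$,
\begin{equation}\label{indices}
\sum_{j:\,t_j\geq\sigma}k_j=\dim\{\xi\in H^2:\|H_U\xi\|_2^2=(W_U^\sigma\xi,\xi)\};
\end{equation}
see section 9 of \cite{PT1} or section 7 of Chapter 14 in \cite{Pe1}.

Suppose $\rho<r$, and let $\Theta_*$ and $\Xi_*$ be the products of the successive completions (identity matrices if $\rho=0$). By the same criterion,
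\begin{equation}\label{fill}
U+\Xi_*G\Theta_*^t
\end{equation}
is very badly approximable for every very badly approximable $G$ of size $(m-\rho)\times(n-\rho)$ and sufficiently small norm. Its indices are those of $U$ followed by those of $G$.

\subsection{Function spaces}\label{secSpaces}
For $0<p\leq\infty$, let $X_p$ be the space of $f\in L^2$ with finite (quasi)norm $\|H_f\|_{\bS_p}+\|H_{\bar f}\|_{\bS_p}+|\hat f(0)|$, both operators being compact. Then $X_\infty=VMO$ and $X_p=B_p^{1/p}$ for $p<\infty$ (Chapters 1 and 6 of \cite{Pe1}).

A space $X$ of functions on $\T$, with $X_+=X\cap H^2$, is a \emph{Peller--Young algebra} if it satisfies the axioms of \cite{PY3}:
\begin{enumerate}
\item[(A1)] $X$ is invariant under complex conjugation and $\pP_+$;
\item[(A2)] $X$ is a Banach algebra under pointwise multiplication;
\item[(A3)] the trigonometric polynomials are dense in $X$;
\item[(A4)] the characters of $X$ are the evaluations at points of $\T$;
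\item[(A5)] $\pP_+(\bar hf)\in X_+$ whenever $f\in X_+$ and $h\in H^\infty$.
\end{enumerate}
Such an $X$ embeds continuously in $C(\T)$, and the maximal ideal space of $X_+$ is $\overline\D$. By (A5), the closed graph theorem and the uniform boundedness principle,
\begin{equation}\label{module}
\|\pP_-(hf)\|_X\leq C\|h\|_\infty\|f\|_X,\qquad h\in H^\infty,\ f\in X.
\end{equation}
The next theorem is contained in section 1 of \cite{PY3}; see in particular Theorem 1.2, Lemma 1.6 and Corollary 1.7 there.

\begin{thm}[\cite{PY3}]\label{PYfacts}
Let $X$ be a Peller--Young algebra and let $\Phi\in X$, $H_\Phi\neq0$.
\begin{enumerate}
\item[(a)] $\cA_0\Phi\in X$, the operator $H_\Phi^*H_\Phi$ is compact on $X_+(\C^n)$, and the maximizing vectors of $H_\Phi$ belong to $X_+$.
\item[(b)] If the thematic indices of $\Phi-\cA_0\Phi$ equal $1$ and $\xi$ is a maximizing vector, then $\xi$ and $\bar z\overline{H_\Phi\xi}$ have no zeros in $\overline\D$.
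\item[(c)] If inner columns $v_\nu\in X_+$ converge in $X$ to an inner and co-outer column $v$, then for large $\nu$ they are co-outer and have completions which converge in $X$ to a completion of $v$.
\end{enumerate}
\end{thm}

\emph{From now on, $X$ is one of the spaces $X_p$ or a Peller--Young algebra.} If $\Phi\in X$, then $H_\Phi$ has a symbol in $H^\infty+C$. When that symbol lies in $\cG_k$, we define $\cA_k\Phi$ to be $\Phi$ minus its error. Continuity of $\cA_k$ at $\Phi$ in $X$ thus means that the errors converge in $X$ whenever $\pP_-\Phi_\nu\to\pP_-\Phi$ in $X$. We may therefore always assume that $\Phi\in\cG_k$ and $\pP_-\Phi\in X$. In proving continuity we may also assume that $\Phi_\nu\to\Phi$ in $L^\infty$, by Nehari's theorem.

When $X=X_p$, we call a sequence $\{F_\nu\}$ \emph{tame} if it is bounded in $L^\infty$, converges a.e. to some $F$, and $H_{F_\nu}$ converges in $\bS_p$ (necessarily to $H_F$). In that case $T_{F_\nu}$, $\check T_{F_\nu}$ and their adjoints converge strongly. Multiplication by such operators preserves convergence in $\bS_p$. Hence, by \eqref{product}, \emph{products of tame sequences are tame}. A bounded, a.e. convergent sequence converges in $X_p$ exactly when $\{F_\nu\}$ and $\{F_\nu^*\}$ are both tame.

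\section{Truncated weights and the excess}\label{secWeights}

Let $\Phi\in\cG_k$. We call $Q\in\Hk$ a \emph{competitor} if $\|\Phi-Q\|_\infty<s_{k-1}(H_\Phi)$. By \eqref{AAK}, every best approximant is a competitor, and every competitor has $\rank H_Q=k$. For a competitor $Q$, put $\Psi=\Phi-Q$ and
\[
\cE^\sigma(\Phi,Q)=\{\xi\in\ker H_Q:\ \xi(\zeta)\in\fS_\Psi^\sigma(\zeta)\text{ a.e.},\ \Psi\xi\in H^2_-,\ H_Q^*\Psi\xi=0\}.
\]
These spaces increase as $\sigma$ decreases. For a bounded weight $W$ we write $D(\Phi,W)=T_W-H_\Phi^*H_\Phi$.

\begin{remark}\label{remC}
In \cite{C} the condition $H_Q^*\Psi\xi=0$ is treated as a consequence of the others. It has to be imposed. For a scalar function whose singular value $s_k>0$ has multiplicity $\mu$, the other conditions define $B\ker T_{\Psi B}$, which has dimension $k+\mu$ rather than $\mu$. For this reason, and because we need rectangular and degenerate errors, we prove what we use from \cite{C} in this section.
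\end{remark}

\begin{lemma}\label{kernel}
If $Q$ is a competitor and $0<\sigma<s_{k-1}(H_\Phi)$, then $D=D(\Phi,W_\Psi^\sigma)$ is non-negative on $\ker H_Q$ and $\ker D=\cE^\sigma(\Phi,Q)$. This space is finite-dimensional, and $\Psi\xi=H_\Phi\xi$ on it.
\end{lemma}

\begin{proof}
Write $W=W_\Psi^\sigma$ and $q(\xi)=(D\xi,\xi)$. For $\xi\in\ker H_Q$ we have $H_\Phi\xi=H_\Psi\xi$, so
\[
q(\xi)=((W-\Psi^*\Psi)\xi,\xi)+\|\pP_+\Psi\xi\|_2^2\geq0.
\]
Equality holds exactly when $\xi\in\fS_\Psi^\sigma$ a.e. and $\Psi\xi\in H^2_-$. In that case $H_\Phi\xi=\Psi\xi$ and $D\xi=H_\Psi^*\Psi\xi-H_\Phi^*\Psi\xi=-H_Q^*\Psi\xi$.

It remains to see that $\ker D\subset\ker H_Q$. Let $N$ be the span of the eigenvectors of $H_\Phi^*H_\Phi$ for its $k$ largest eigenvalues. Since $\|W\|_\infty<s_{k-1}^2(H_\Phi)$, the form $q$ is negative definite on $N$. Hence $H^2$ is the direct sum of $\ker H_Q$ and $N$. If $D\xi=0$ and $\xi=x+y$ accordingly, then $0\leq q(x)=q(\xi-y)=q(y)$, so $y=0$.

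Finally, $D$ is a compact perturbation of $T_W\geq\sigma^2I$, so its kernel is finite-dimensional.
\end{proof}

\begin{definition}
A competitor $Q$ is \emph{$\sigma$-extremal} if there are constants $\tau_0\geq\dots\geq\tau_{l-1}\geq\sigma$, $l\geq0$, such that a.e.
\[
s_i(\Psi(\zeta))=\tau_i\ \text{ for }i<l,\qquad s_l(\Psi(\zeta))<\sigma,
\]
and if $\cE^\tau(\Phi,Q)$ spans $\fS_\Psi^\tau$ for every $\tau\geq\sigma$.
\end{definition}

\begin{lemma}\label{rigid}
Let $Q$ be $\sigma$-extremal. Then $t_i(\Phi)=\tau_i$ for $i<l$. Moreover, let $j<l$ and $\tau=\tau_j$, and suppose that $Q'\in\Hk$ and $\Psi'=\Phi-Q'$ satisfy
\begin{equation}\label{dominated}
\|\Psi'(\zeta)\|_{(i)}\leq\tau_0+\dots+\tau_i\quad\text{a.e., for }0\leq i\leq j.
\end{equation}
Then $W_{\Psi'}^\tau=W_\Psi^\tau$, $\Psi'\Pi_\Psi^\tau=\Psi\Pi_\Psi^\tau$, and $s_i(\Psi'(\zeta))=\tau_i$ a.e. whenever $\tau_i\geq\tau$.
\end{lemma}

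\begin{proof}
We prove the second assertion by induction over the distinct values of the $\tau_j$. Let $i_0$ be the number of indices with $\tau_i>\tau$. Let $\Pi_0$ be the projection for the preceding value, or $0$ if $i_0=0$. By the induction hypothesis, $\Psi'\Pi_0=\Psi\Pi_0$ and $s_i(\Psi')=\tau_i$ for $i<i_0$. So \eqref{dominated} gives $s_{i_0}(\Psi')\leq\tau$.

By \eqref{KyFan}, $\Psi'^*\Psi'$ agrees with $\Psi^*\Psi$ on the range of $\Pi_0$ and is at most $\tau^2$ on its complement. Thus $W_{\Psi'}^\tau=W_\Psi^\tau$. Since $Q'$ is a competitor, Lemma \ref{kernel} gives $\cE^\tau(\Phi,Q')=\cE^\tau(\Phi,Q)$, and $\Psi'\xi=H_\Phi\xi=\Psi\xi$ on this space. The space spans $\fS_\Psi^\tau$, so $\Psi'\Pi_\Psi^\tau=\Psi\Pi_\Psi^\tau$. It follows that $s_i(\Psi')\geq\tau$ for $i<\rank\Pi_\Psi^\tau$, which completes the induction.

If the first assertion failed, the first index $j<l$ with $t_j\neq\tau_j$ would have $t_j<\tau_j$. The second assertion with $Q'=\cA_k\Phi$ excludes this.
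\end{proof}

The next theorem is the form in which we need Theorems 5.4 and 6.1 of \cite{C}. For $k=0$ it is the criterion of \cite{PT2}.

\begin{thm}\label{criterion}
Let $Q$ be a competitor, let $B$ and $\Lambda$ be as in \eqref{denoms}, and put $U=\Lambda^t\Psi B$. Then
\begin{equation}\label{strip}
\cE^\sigma(\Phi,Q)=B\,\cE^\sigma(U,0),\qquad\sigma>0,
\end{equation}
and the following are equivalent:
\begin{enumerate}
\item[(i)] $Q=\cA_k\Phi$;
\item[(ii)] $Q$ is $\sigma$-extremal for every $\sigma>0$;
\item[(iii)] $U$ is very badly approximable.
\end{enumerate}
\end{thm}

\begin{proof}
Under (ii) the singular values of $\Psi$ are constant, and by Lemma \ref{rigid} each non-zero one equals the corresponding $t_j$. This gives (i).

Assume (i). Let $\sigma$ be one of the non-zero $t_j$, and suppose that the spanning property holds at all higher levels. Put $W=W_\Psi^\sigma$ and $K=\cE^\sigma(\Phi,Q)$. Let $P(\zeta)$ be the projection onto the span of the values of $K$ at $\zeta$, and let $l$ be its rank. The range of $P$ lies in $\fS_\Psi^\sigma$ and contains $\fS_\Psi^\tau$ for $\tau>\sigma$. Hence $P$ commutes with $W$, and $W=\sigma^2I$ on $\ker P$.

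Set $W'=W-\eps(I-P)$ with $0<\eps<\sigma^2$. The operator $D(\Phi,W)$ has at most $k$ negative eigenvalues, and its positive spectrum is bounded away from $0$. Its kernel $K$ is annihilated by $T_{I-P}$. So for small $\eps$ the operator $D(\Phi,W')$ is non-negative on a subspace of codimension at most $k$.

Factor $W'=O^*O$ with $O,O^{-1}\in H^\infty$. Then $s_k(H_{\Phi O^{-1}})\leq1$, and \eqref{AAK} yields $Q'\in\Hk$ with $(\Phi-Q')^*(\Phi-Q')\leq W'$. If $l<\dim\fS_\Psi^\sigma$, then $s_j(\Phi-Q')\leq t_j$ for $j<l$ and $s_l(\Phi-Q')\leq(\sigma^2-\eps)^{1/2}<t_l$. This contradicts (i). Thus $K$ spans $\fS_\Psi^\sigma$, and (ii) follows.

For $\eta\in L^2$, the two conditions $\eta\in H^2_-$ and $H_Q^*\eta=0$ say that $\bar z\bar\eta\in\ker H_{Q^t}=\Lambda H^2$, that is, $\Lambda^t\eta\in H^2_-$. Since $\fS_\Psi^\sigma=B\fS_U^\sigma$, this proves \eqref{strip}. Consequently (ii) holds for $(\Phi,Q)$ if and only if it holds for $(U,0)$ with $k=0$. By what has been proved, the latter is (iii).
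\end{proof}

Since $QB\in H^\infty$, we also have
\begin{equation}\label{HU}
\pP_-U=\pP_-(\Lambda^t\Phi B).
\end{equation}
From now on $Q=\cA_k\Phi$, and $\Psi$, $B$, $\Lambda$, $U$ refer to this $Q$. We write $\cE^\sigma=\cE^\sigma(\Phi)=\cE^\sigma(\Phi,Q)$.

\begin{definition}
The \emph{excess} of $\Phi$ at level $\sigma$ is $e_\sigma(\Phi)=\dim\cE^\sigma-\dim\fS_\Psi^\sigma$. Its value for all sufficiently small $\sigma>0$ is denoted by $e(\Phi)$.
\end{definition}

By \eqref{strip} and \eqref{indices},
\begin{equation}\label{excess}
e_\sigma(\Phi)=e_\sigma(U)=\sum_{j:\,t_j\geq\sigma}(k_j-1),
\end{equation}
where the $k_j$ are thematic indices of $U$. If $e_\sigma=0$, then linearly independent elements of $\cE^\sigma$ are pointwise independent a.e.

\begin{lemma}\label{pair}
$e_\sigma(\Phi)>0$ if and only if there is an $f\neq0$ with $f,zf\in\cE^\sigma$.
\end{lemma}

\begin{proof}
Such $f$ and $zf$ are linearly independent but pointwise dependent, so $e_\sigma>0$. For the converse we may replace $\Phi$ by $U$. If $e_\sigma>0$, some non-zero $\xi\in\cE^\sigma(U)$ vanishes at $0$. Then $f=\bar z\xi$ belongs to $\cE^\sigma(U)$ too.
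\end{proof}

\section{Convergent sequences of symbols}\label{secLimits}

\begin{lemma}\label{poles}
Let $Q_\nu\in\Hk$ converge weak$^*$ in $L^\infty$ to $Q'$. Then $Q'\in\Hk$. If $\rank H_{Q'}=k$, then along a subsequence
\[
\ker H_{Q_\nu}=B_\nu H^2,\qquad\ker H_{Q'}=B'H^2,
\]
where the zeros and projections of the $k$ factors of $B_\nu$ converge to those of $B'$. Along this subsequence, if $a\in\D$ is not a pole of $Q'$, then $Q_\nu$ is eventually analytic at $a$ and $Q_\nu(a)\to Q'(a)$.
\end{lemma}

\begin{proof}
Rank is lower semicontinuous in the weak operator topology. So $Q'\in\Hk$, and in the second assertion $\rank H_{Q_\nu}=k$ for large $\nu$. Write $B_\nu$ as a product of $k$ factors, and pass to a subsequence along which their zeros and projections converge. A factor whose zero tends to $\T$ converges a.e. to a constant unitary matrix. Thus $B_\nu$ converges a.e. to a Blaschke--Potapov product $B'$, whose degree is the number of limit zeros in $\D$.

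Since $Q_\nu B_\nu\to Q'B'$ weak$^*$, we have $Q'B'\in H^\infty$. Hence $B'$ has degree $k$ and $\ker H_{Q'}=B'H^2$. Finally, $Q_\nu(a)=(Q_\nu B_\nu)(a)B_\nu(a)^{-1}$.
\end{proof}

\begin{lemma}\label{compact}
Let $H_{\Phi_\nu}$ converge in norm to a compact operator $H_\Phi$. Let $cI\leq W_\nu\leq CI$ with $c>0$, and let $W_\nu\to W$ a.e. If $\{x_\nu\}$ is bounded in $H^2$ and $D(\Phi_\nu,W_\nu)x_\nu\to0$, then a subsequence of $\{x_\nu\}$ converges in norm to an element of $\ker D(\Phi,W)$.
\end{lemma}

\begin{proof}
Along a subsequence $x_\nu\to x$ weakly. Then $T_{W_\nu}x_\nu\to H_\Phi^*H_\Phi x$ in norm. As $T_{W_\nu}^{-1}\to T_W^{-1}$ strongly, $x_\nu\to T_W^{-1}H_\Phi^*H_\Phi x$ in norm, and this limit must be $x$.
\end{proof}

\begin{thm}\label{suffT}
Let $\Phi\in\cG_k$ and $0\leq l<r$, and suppose that $e_\sigma(\Phi)=0$ for all $\sigma>t_l$. If $\Phi_\nu\in\cG_k$ and $\Phi_\nu\to\Phi$ in $L^\infty$, then $t_j(\Phi_\nu)\to t_j$ for $j\leq l$. If $l=r-1$, then also $\cA_k\Phi_\nu\to\cA_k\Phi$ in $L^2$.
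\end{thm}

\begin{proof}
It suffices to prove this along a subsequence. Put $\Psi_\nu=\Phi_\nu-\cA_k\Phi_\nu$. We may assume that $t_i(\Phi_\nu)\to t_i'$ for each $i$, and that $\Psi_\nu\to\Psi'=\Phi-Q'$ weak$^*$ with $Q'\in\Hk$. Each $\|\cdot\|_{(i)}$ is a norm, so
\begin{equation}\label{weaklimit}
\|\Psi'(\zeta)\|_{(i)}\leq t_0'+\dots+t_i'\quad\text{a.e.}
\end{equation}

We first make an observation. Suppose $t_i'=t_i$ for $i<j$ and $t_{j-1}>t_j$. Let $\Pi=\Pi_\Psi^{t_{j-1}}$, which has rank $j$. By \eqref{weaklimit} and Lemma \ref{rigid}, $\Psi_\nu\Pi\to\Psi'\Pi=\Psi\Pi$ weakly. Moreover,
\[
\|\Psi_\nu\Pi\|_2^2\leq\sum_{i<j}t_i(\Phi_\nu)^2\longrightarrow\|\Psi\Pi\|_2^2.
\]
Therefore
\begin{equation}\label{strong}
\Psi_\nu\Pi\to\Psi\Pi\quad\text{in }L^2.
\end{equation}

Now $t_0'=t_0$ by \eqref{AAK}. Let $1\leq j\leq l$ and assume that $t_i'=t_i$ for $i<j$. The inequality $t_j'<t_j$ is excluded by \eqref{weaklimit} and Lemma \ref{rigid}. Suppose that $\tau=t_j'>t_j$. Then $t_{j-1}\geq\tau>t_j$, so \eqref{strong} holds, and we may assume that it holds a.e.

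For a.e. $\zeta$, any cluster point $A$ of $\{\Psi_\nu(\zeta)\}$ has singular values $t_i'$ and satisfies $A\Pi(\zeta)=\Psi(\zeta)\Pi(\zeta)$. By \eqref{KyFan}, $\max\{A^*A,\tau^2\}=W_\Psi^\tau(\zeta)$. With $\tau_\nu=t_j(\Phi_\nu)$, it follows that $W_{\Psi_\nu}^{\tau_\nu}\to W_\Psi^\tau$ a.e. By Theorem \ref{criterion}, $\cE^{\tau_\nu}(\Phi_\nu)$ contains $j+1$ orthonormal vectors. By Lemmas \ref{kernel} and \ref{compact}, so does $\cE^\tau(\Phi)$. Hence $e_\tau(\Phi)>0$, although $\tau>t_l$. This contradiction shows that $t_j'=t_j$.

If $l=r-1$, then $\|\Psi_\nu\|_2\to\|\Psi\|_2$. This suffices when $\Psi=0$. Otherwise \eqref{strong} with $j=\rho$ gives $\Psi_\nu\Pi\to\Psi$, and comparing norms gives $\Psi_\nu(I-\Pi)\to0$.
\end{proof}

\section{Continuity of the superoptimal singular values}\label{secT}

Suppose that $e(\Phi)>0$. Let $\sigma$ be the largest superoptimal singular value with $e_\sigma>0$, and fix $f\neq0$ with $f,zf\in\cE^\sigma$. Let $\cE_+=\bigcup_{\tau>\sigma}\cE^\tau$. Let $Y$ be the matrix whose columns are a basis of $\cE_+$, followed by $f$.

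The basis of $\cE_+$ is pointwise independent a.e. If $f$ depended pointwise on it, both $f$ and $zf$ would lie in $\cE_+$, contrary to Lemma \ref{pair}. So $Y$ has full column rank a.e. on $\T$, and at every $a\in\D$ outside a discrete set. We call these points $a$ \emph{regular}. For regular $a$, let $y=y(a)$ be a unit vector in the range of $Y(a)$ which is orthogonal to all its columns but the last. Then $y^*f(a)\neq0$.

\begin{lemma}\label{room}
For regular $a$ and every $\tau>0$, the space $\cE_a^\tau=\{\xi\in\cE^\tau:y^*\xi(a)=0\}$ spans $\fS_\Psi^\tau$.
\end{lemma}

\begin{proof}
For $\tau>\sigma$ we have $\cE_a^\tau=\cE^\tau$. For $\tau\leq\sigma$ we have $\cE^\tau=\cE_a^\tau+\C f$, and $\cE_a^\tau$ contains $(z-a)f$.
\end{proof}

\begin{thm}\label{jump}
With $\sigma$ as above, suppose that $j=\dim\fS_\Psi^\sigma<r$. For each $\delta>0$ there are functions $\Phi_\eps\in\cG_k$ which tend to $\Phi$ in $L^\infty$ as $\eps\downarrow0$ and satisfy
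\[
\liminf_{\eps\downarrow0}t_j(\Phi_\eps)\geq\sigma-\delta.
\]
If $\pP_-\Phi\in X$, then $\pP_-\Phi_\eps\to\pP_-\Phi$ in $X$. If $\Phi$ is rational, so is $\Phi_\eps$.
\end{thm}

\begin{proof}
\emph{Step 1: an interpolation condition which forces $s_j$ to be large.} Let $\Omega$ be the set of those $Q'\in\Hk$ for which $\Psi'=\Phi-Q'$ satisfies
\[
s_i(\Psi')=t_i\ \text{ a.e. for }i<j,\qquad\gamma(Q'):=\esssup s_j(\Psi')<\sigma.
\]
It contains $Q$. Put $\Pi=\Pi_\Psi^\sigma$. By Lemmas \ref{kernel} and \ref{rigid}, every $Q'\in\Omega$ satisfies
\[
\Psi'\Pi=\Psi\Pi,\qquad\cE^\tau(\Phi,Q')=\cE^\tau,\qquad\fS_{\Psi'}^\tau=\fS_\Psi^\tau\qquad(\tau\geq\sigma).
\]
In particular, the ranges of $\Psi\Pi$ and $\Psi'(I-\Pi)$ are pointwise orthogonal.

There are non-zero columns $h\in H^\infty(\C^n)$ and $g\in H^\infty(\C^m)$, of norm at most $1$, such that $\xi^th=0$ and $(\Psi\xi)^*g=0$ for all $\xi\in\cE^\sigma$. Indeed, each of these is a linear system of rank $j<r$ over the field of fractions of $H^\infty$. The function $F=gh^t$ satisfies $F\Pi=0$ and $(\Psi\Pi)^*F=0$. Consequently,
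\begin{equation}\label{slack}
Q'+sF\in\Omega\quad\text{whenever }Q'\in\Omega\text{ and }0\leq s<\sigma-\gamma(Q').
\end{equation}

A weak$^*$ limit of best approximants of $\Phi$ is a best approximant, so its Hankel operator has rank $k$. By Lemma \ref{poles}, the poles of all best approximants therefore lie in one compact subset of $\D$, and at each point of $\D$ outside this set their values are bounded. Fix a regular $a$ outside the set with $g(a)\neq0$ and $h(a)\neq0$. Put $x=\overline{h(a)}/\|h(a)\|$. Since $h(a)^tY(a)=0$, we have $x\perp y$. Define
\[
\lambda(Q')=\operatorname{Re}g(a)^*Q'(a)x,\qquad M=\sup_\Omega\lambda<\infty,\qquad c=\lambda(F)>0.
\]
By \eqref{slack},
\begin{equation}\label{price}
c\,(\sigma-\gamma(Q''))\leq M-\lambda(Q'')\quad\text{for all }Q''\in\Omega.
\end{equation}
Fix $Q'\in\Omega$ with $\lambda(Q')>M-c\delta$.

\emph{Step 2: the perturbation.} Let $P_\eps$ be the projection onto $y\cos\eps+x\sin\eps$, and let $P_\eps^\perp=I-P_\eps$. Put $b_\eps=\beta_aP_\eps+P_\eps^\perp$ and $V_\eps=b_\eps b_0^{-1}$. The function $V_\eps$ is unitary on $\T$, it is analytic and invertible on $\overline\D\setminus\{a\}$, and
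\begin{equation}\label{Vinv}
V_\eps^{-1}=P_0P_\eps+P_0^\perp P_\eps^\perp+\beta_aP_0P_\eps^\perp+\beta_a^{-1}P_0^\perp P_\eps.
\end{equation}
The residue of $Q'V_\eps^{-1}$ at $a$ is $C_\eps=(1-|a|^2)Q'(a)P_0^\perp P_\eps$, which tends to $0$. Define
\[
Q_\eps=Q'V_\eps^{-1}-\frac{C_\eps}{z-a},\qquad
\Phi_\eps=\Phi V_\eps^{-1}-\frac{C_\eps}{z-a},\qquad
\Psi_\eps=\Phi_\eps-Q_\eps=\Psi'V_\eps^{-1}.
\]
By \eqref{Vinv}, the entries of $\Phi_\eps-\Phi$ are linear combinations of $(z-a)^{-1}$ and of the entries of $\Phi$, $\beta_a\Phi$ and $\bar\beta_a\Phi$, with coefficients tending to $0$. If $\pP_-\Phi\in X$, then $\pP_-$ maps all these functions into $X$. This gives the assertions about convergence and rationality.

The function $Q_\eps$ is analytic at $a$ and has the same local degrees as $Q'$ elsewhere in $\D$. So $Q_\eps\in\Hk$, and for small $\eps$ it is a competitor for $\Phi_\eps\in\cG_k$. We claim that it is $\sigma$-extremal. Let $\tau\geq\sigma$ and $\xi\in\cE_a^\tau$. Then $b_0^{-1}\xi\in H^2$, so $\xi_\eps=V_\eps\xi\in H^2$. The values of $\xi_\eps$ lie in $\fS_{\Psi_\eps}^\tau=V_\eps\fS_\Psi^\tau$, and $\Psi_\eps\xi_\eps=\Psi'\xi\in H^2_-$. With $\eta=\bar z\overline{\Psi'\xi}$, we have $Q'\xi\in H^2$, $Q'^t\eta\in H^2$, and
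\[
Q_\eps\xi_\eps=Q'\xi-\frac{C_\eps\xi_\eps}{z-a},\qquad
Q_\eps^t\eta=(V_\eps^{-1})^tQ'^t\eta-\frac{C_\eps^t\eta}{z-a}.
\]
The right-hand sides belong to $(z-a)^{-1}H^2$, and the left-hand sides have no pole at $a$. So both functions are in $H^2$, which means that $\xi_\eps\in\cE^\tau(\Phi_\eps,Q_\eps)$. The claim now follows from Lemma \ref{room}.

By Lemma \ref{rigid}, $t_i(\Phi_\eps)=t_i$ for $i<j$, and $(\cA_k\Phi_\eps-Q_\eps)\xi_\eps=0$ for $\xi\in\cE_a^\sigma$. Take $\xi=(z-a)f$. Then $\xi_\eps(a)=(1-|a|^2)P_\eps^\perp P_0f(a)$, which for small $\eps>0$ is a non-zero multiple of $x_\eps=x\cos\eps-y\sin\eps$. Hence
\begin{equation}\label{forced}
(\cA_k\Phi_\eps)(a)\,x_\eps=Q_\eps(a)\,x_\eps,
\end{equation}
provided that $\cA_k\Phi_\eps$ is analytic at $a$.

\emph{Step 3: the limit.} Take any sequence $\eps\downarrow0$ along which $t_j(\Phi_\eps)\to\gamma$ and $\cA_k\Phi_\eps\to Q''$ weak$^*$. By the analogue of \eqref{weaklimit} and Lemma \ref{rigid}, $s_i(\Phi-Q'')=t_i$ for $i<j$ and $s_j(\Phi-Q'')\leq\gamma$ a.e. In particular, $Q''$ is a best approximant of $\Phi$. Lemma \ref{poles}, applied to $\cA_k\Phi_\eps$ and to $Q_\eps$, lets us pass to the limit in \eqref{forced}. We obtain $Q''(a)x=Q'(a)x$, and so $\lambda(Q'')=\lambda(Q')$. If $\gamma<\sigma$, then $Q''\in\Omega$, and \eqref{price} gives $c(\sigma-\gamma)<c\delta$. Thus $\gamma>\sigma-\delta$ in either case.
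\end{proof}

\begin{thm}\label{mainT}
Let $\Phi\in\cG_k$ and $0\leq l<r$. The functions $t_0,\dots,t_l$ are all continuous at $\Phi$ in $L^\infty$ if and only if
\[
e_\sigma(\Phi)=0\quad\text{for all }\sigma>t_l(\Phi).
\]
If $t_j$ is the first superoptimal singular value which is discontinuous at $\Phi$, then
\[
\limsup_{\Phi'\to\Phi}t_j(\Phi')=t_{j-1}(\Phi)>t_j(\Phi).
\]
If $\pP_-\Phi\in X$, the same statements hold in $X$. Finally, $\cA_k$ is continuous at $\Phi$ from $L^\infty$ to $L^2$ if and only if the condition holds with $l=r-1$.
\end{thm}

\begin{proof}
Sufficiency is Theorem \ref{suffT}. If the condition fails, take $\sigma$ and $j$ as in Theorem \ref{jump}. Then $j\leq l$ and $\sigma=t_{j-1}>t_j$. The functions $t_0,\dots,t_{j-1}$ are continuous at $\Phi$ by Theorem \ref{suffT}, so the upper limit of $t_j$ is at most $\sigma$. By Theorem \ref{jump} it is at least $\sigma$. For the last statement, note that convergence of the errors in $L^2$ implies convergence of their constant singular values.
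\end{proof}

\section{A necessary condition for continuity in norm}\label{secNec}

In this section and the next, $\Phi\in\cG_k$ and $\pP_-\Phi\in X$. Then $\pP_-U\in X$ by \eqref{HU}. Theorem \ref{criterion} turns perturbations of $U$ into perturbations of $\Phi$.

\begin{lemma}\label{transfer}
Let $U_\nu$ be very badly approximable, let $U_\nu\to U$ a.e., and let $\pP_-U_\nu\to\pP_-U$ in $X$. Put $\Psi_\nu=\overline\Lambda U_\nu B^*$ and $\Phi_\nu=Q+\Psi_\nu$. Then $\pP_-\Phi_\nu\to\pP_-\Phi$ in $X$, and $\cA_k\Phi_\nu=Q$ for large $\nu$. If $\cA_k$ is continuous at $\Phi$ in $X$, then $U_\nu-U\to0$ in $X$.
\end{lemma}

\begin{proof}
We have $\|\Psi_\nu\|_\infty=\|H_{U_\nu}\|\to\|H_U\|=s_k(H_\Phi)$. If $X=X_p$, then $\{\Psi_\nu\}$ is tame, which is the first assertion. If $X$ is a Peller--Young algebra, split $U_\nu-U$ into its two Riesz projections. The part in $H^2_-$ tends to $0$ in $X$. The other part $A_\nu$ tends to $0$ in $L^2$, and $\pP_-(\overline\Lambda A_\nu B^*)$ stays in a fixed finite-dimensional space of rational functions. So this term also tends to $0$ in $X$.

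It follows that $s_{k-1}(H_{\Phi_\nu})\to s_{k-1}(H_\Phi)$. For large $\nu$, therefore, $\Phi_\nu\in\cG_k$ and $Q$ is a competitor for $\Phi_\nu$. Theorem \ref{criterion} gives $\cA_k\Phi_\nu=Q$. Continuity at $\Phi$ then implies $\Psi_\nu-\Psi\to0$ in $X$, and hence $\Lambda^t(\Psi_\nu-\Psi)B\to0$ in $X$.
\end{proof}

\begin{thm}\label{bubble}
If $e(\Phi)>0$, then $\cA_k$ is discontinuous at $\Phi$ in $X$.
\end{thm}

\begin{proof}
Apply the construction preceding Lemma \ref{room} to $U$. Let $\omega_a$ be harmonic measure at $a$. Choose a point $\zeta_0\in\T$ with the following properties, which hold a.e. The radial limit $Y(\zeta_0)$ exists and has full column rank, its columns lie in $\fS_U^\sigma(\zeta_0)$, and $\int\|U-U(\zeta_0)\|^2\,d\omega_a\to0$ as $a\to\zeta_0$ radially.

Take regular points $a_\nu$ tending radially to $\zeta_0$ such that $y_\nu=y(a_\nu)$ converges. The limit $y_*$ is a unit vector in $\fS_U^\sigma(\zeta_0)$. Put
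\[
\theta_\nu=-\bar\zeta_0\beta_{a_\nu},\qquad b_\nu=I+(\theta_\nu-1)y_\nu y_\nu^*,\qquad U_\nu=Ub_\nu.
\]
Then $\theta_\nu\to1$ on $\T\setminus\{\zeta_0\}$. Directly from the definitions,
\begin{equation}\label{drop}
\cE^\tau(U_\nu,0)=b_\nu^{-1}\cE_{a_\nu}^\tau(U),\qquad\tau>0.
\end{equation}
So $U_\nu$ is very badly approximable, by Lemma \ref{room} and Theorem \ref{criterion}.

Next, $\pP_-U_\nu\to\pP_-U$ in $X$. For $X_p$ this holds because $\{b_\nu\}$ is tame. In a Peller--Young algebra, $\pP_-((\theta_\nu-1)\varphi)\to0$ for trigonometric polynomials $\varphi$, and hence for all $\varphi\in X$ by \eqref{module} and (A3).

Consider now $(U_\nu-U)y_\nu=(\theta_\nu-1)Uy_\nu$. Its distance in $L^2(\omega_{a_\nu})$ from $(\theta_\nu-1)U(\zeta_0)y_*$ tends to $0$. Since $\theta_\nu$ is unimodular with mean zero for $\omega_{a_\nu}$, the latter function has variance $\|U(\zeta_0)y_*\|^2\geq\sigma^2$. On the other hand, the variance of a scalar function $\varphi$ for $\omega_a$ is $\|H_\varphi\kappa_a\|_2^2+\|H_{\bar\varphi}\kappa_a\|_2^2$, where $\kappa_a$ is the normalized Szeg\H o kernel. Thus $U_\nu-U$ does not tend to $0$ in $VMO$, and so it does not tend to $0$ in $X$. Lemma \ref{transfer} completes the proof.
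\end{proof}

\section{The continuity points}\label{secMain}

\subsection{$VMO$ and the classes $B_p^{1/p}$}
Here the task is to control $H_{U^*}$ by means of $H_U$. Let $U$ be very badly approximable. For each $j$ with $t_j>t_{j+1}$, let $U_j^\dagger$ be the pointwise Moore--Penrose inverse of $U\Pi_U^{t_j}$. The singular value decomposition gives
\begin{equation}\label{layers}
U^*=\sum_{j:\,t_j>t_{j+1}}(t_j^2-t_{j+1}^2)\,U_j^\dagger.
\end{equation}

Fix such a $j$. Choose $j+1$ orthonormal elements of $\cE^{t_j}(U)$ which are pointwise independent a.e., and let them be the columns of a matrix $Z$. Take inner--outer factorizations
\[
Z=\Upsilon O,\qquad\bar z\overline{UZ}=\Gamma O',
\]
in which $O$ and $O'$ are square of size $j+1$. Put $F=z\Gamma^tU\Upsilon$. The ranges of $\Upsilon$ and $\overline\Gamma$ are $\fS_U^{t_j}$ and its image under $U$. Therefore
\begin{equation}\label{compress}
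FO=\overline{O'},\qquad\|F^{-1}\|_\infty=t_j^{-1},\qquad U_j^\dagger=z\Upsilon F^{-1}\Gamma^t.
\end{equation}
The next lemma adapts an argument of Peller and Khrushchev \cite{PK} for unimodular functions.

\begin{lemma}\label{angles}
The operator $T_F$ has dense range, and for all $i\geq0$
\[
t_j^2\,s_i(H_{U_j^\dagger})\leq\min\{t_j,s_i(H_U)\}.
\]
\end{lemma}

\begin{proof}
If $g\in\ker T_F^*$, then $g^*FO=(F^*g)^*O\in zH^1$, while $g^*FO=\overline{g^tO'}\in\overline{H^1}$. Hence $g^*FO=0$, and $g=0$.

The operator $C=\pP_+|FH^2$ thus has dense range in $H^2$. By polar decomposition, $I-CC^*$ is unitarily equivalent to a restriction of $I-C^*C$. For $x\in H^2$,
\[
((I-C^*C)Fx,Fx)=\|H_Fx\|_2^2,\qquad((I-CC^*)x,x)=\dist^2(x,FH^2)\geq t_j^2\|H_{F^{-1}}x\|_2^2.
\]
Since $\|Fx\|_2\geq t_j\|x\|_2$, we get $t_j^2s_i(H_{F^{-1}})\leq s_i(H_F)$. By \eqref{product}, contractive analytic factors in the symbol do not increase the singular values of a Hankel operator. This gives the bound $s_i(H_U)$. The bound $t_j$ follows from $\|U_j^\dagger\|_\infty=t_j^{-1}$.
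\end{proof}

Together with \eqref{layers}, \eqref{HU} and \eqref{product}, the lemma shows that $\Psi\in X_p$ whenever $\pP_-\Phi\in X_p$.

\begin{lemma}\label{adjoint}
Let $U_\nu$ and $U$ be very badly approximable, let $H_{U_\nu}\to H_U$ in $\bS_p$, and let $e(U)=0$. Then, along a subsequence, $U_\nu\to U$ a.e. and $\{U_\nu^*\}$ is tame.
\end{lemma}

\begin{proof}
We pass to subsequences without comment. By Theorem \ref{suffT}, $t_j(U_\nu)\to t_j$ and $U_\nu\to U$ a.e. We may assume that the set of indices $j$ in \eqref{layers} is the same for all $U_\nu$. It suffices to show that each term of the sum is tame.

Suppose $t_j=0$. By Lemma \ref{angles}, the Hankel operator of the $j$th term has singular values at most $\min\{t_j(U_\nu),s_i(H_{U_\nu})\}$. For $p<\infty$ the series $\sum_is_i(H_{U_\nu})^p$ have uniformly small tails. So for every $p$ this operator tends to $0$ in $\bS_p$, and the term itself tends to $0$ uniformly.

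Suppose $t_j>0$. Form $Z_\nu$, $\Upsilon_\nu$, $O_\nu$, $\Gamma_\nu$ and $F_\nu$ from $U_\nu$ as above. Put $W_\nu=W_{U_\nu}^{t_j(U_\nu)}$ and $D_\nu=D(U_\nu,W_\nu)\geq0$. Then $W_\nu\to W_U^{t_j}$ a.e. By Lemma \ref{compact}, $Z_\nu$ converges in $L^2$ to a matrix $Z$ with orthonormal columns in $\cE^{t_j}(U)$. Since $e(U)=0$, it has full column rank a.e.

Let $\widetilde\Upsilon$ and $\widetilde O$ be weak limits of $\Upsilon_\nu$ and $O_\nu$. Pointwise convergence in $\D$ gives $Z=\widetilde\Upsilon\widetilde O$, and so
\[
\|Z\|_2\leq\|\widetilde O\|_2\leq\lim\|O_\nu\|_2=\|Z\|_2.
\]
Hence $O_\nu\to\widetilde O$ in norm. As $\widetilde O$ is invertible a.e., $\Upsilon_\nu=Z_\nu O_\nu^{-1}$ converges a.e. The same argument applies to $\Gamma_\nu$. Thus $\{\Upsilon_\nu\}$, $\{\Gamma_\nu\}$ and $\{F_\nu\}$ are tame.

We claim that the $T_{F_\nu}$ are uniformly bounded below for large $\nu$. Otherwise there are unit vectors $f_\nu$ with $T_{F_\nu}f_\nu\to0$. Put $x_\nu=\Upsilon_\nu f_\nu$. Then $(W_\nu x_\nu,x_\nu)=\|F_\nu f_\nu\|_2^2$ and
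\[
\|H_{U_\nu}x_\nu\|_2\geq\|H_{U_\nu}zx_\nu\|_2\geq\|H_{F_\nu}f_\nu\|_2.
\]
Consequently
\[
0\leq(D_\nu x_\nu,x_\nu)\leq(D_\nu zx_\nu,zx_\nu)\leq\|T_{F_\nu}f_\nu\|_2^2\to0.
\]
So $D_\nu x_\nu\to0$ and $D_\nu zx_\nu\to0$. Lemma \ref{compact} produces a unit vector $x$ with $x,zx\in\cE^{t_j}(U)$. This contradicts Lemma \ref{pair}.

The $T_{F_\nu}$ have dense range, so they are invertible with uniformly bounded inverses. These inverses and their adjoints therefore converge strongly. By \eqref{product},
\[
H_{F_\nu^{-1}}=-\check T_{F_\nu^{-1}}H_{F_\nu}T_{F_\nu}^{-1}.
\]
Hence $\{F_\nu^{-1}\}$ is tame, and by \eqref{compress} so is the $j$th term.
\end{proof}

\begin{thm}\label{mainP}
Let $X=VMO$ or $X=B_p^{1/p}$ with $0<p<\infty$. Suppose $\Phi\in X(\M_{m,n})$ and $s_k(H_\Phi)<s_{k-1}(H_\Phi)$. Then $\cA_k$ is continuous at $\Phi$ in $X$ if and only if $e(\Phi)=0$.
\end{thm}

\begin{proof}
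Necessity is Theorem \ref{bubble}. Let $e(\Phi)=0$ and $\pP_-\Phi_\nu\to\pP_-\Phi$ in $X$. As in section \ref{secSpaces}, assume that $\Phi_\nu\to\Phi$ in $L^\infty$. It suffices to show that the errors $\Psi_\nu$ converge to $\Psi$ along a subsequence.

By Theorem \ref{suffT}, $\cA_k\Phi_\nu\to Q$ in $L^2$. Apply Lemma \ref{poles} to these functions and to their transposes. We obtain denominators $B_\nu\to B$ and $\Lambda_\nu\to\Lambda$ with convergent zeros and projections. The functions $U_\nu=\Lambda_\nu^t\Psi_\nu B_\nu$ are very badly approximable, and \eqref{HU} gives
\begin{equation}\label{reduced}
\pP_-U_\nu\to\pP_-U\quad\text{in }X.
\end{equation}
By Lemma \ref{adjoint}, we may assume that $\{U_\nu\}$ and $\{U_\nu^*\}$ are tame. The sequences $\{B_\nu^*\}$ and $\{\overline{\Lambda}_\nu\}$ are tame, because they converge uniformly and their Hankel operators have rank $k$. Hence $\Psi_\nu=\overline\Lambda_\nu U_\nu B_\nu^*$ and $\Psi_\nu^*$ are tame, and $\Psi_\nu\to\Psi$ in $X$.
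\end{proof}

\subsection{Peller--Young algebras}
In such an algebra, Theorem \ref{PYfacts}(a) and \eqref{HU} show that $U\in X$, and so $\Psi\in X$. The operator $\cA_0$ is \emph{bounded} on $X(\M_{a,b})$ if $\|\cA_0G\|_X\leq C\|G\|_X$ there. Equivalently, $\|G\|_X\leq C'\|\pP_-G\|_X$ for all very badly approximable $G\in X(\M_{a,b})$.

\begin{thm}\label{mainX}
Let $X$ be a Peller--Young algebra. Suppose $\Phi\in X(\M_{m,n})$ and $s_k(H_\Phi)<s_{k-1}(H_\Phi)$, and let $\rho$ be the number of non-zero $t_j(\Phi)$. Then $\cA_k$ is continuous at $\Phi$ in $X$ if and only if
\begin{enumerate}
\item[(i)] $e(\Phi)=0$, and
\item[(ii)] either $\rho=r$, or $\cA_0$ is bounded on $X(\M_{m-\rho,n-\rho})$.
\end{enumerate}
\end{thm}

The induction used below for sufficiency is that of Peller and Young. The connection between vanishing $t_j$ and the boundedness of $\cA_0$ also goes back to \cite{PY3}.

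\begin{proof}
Suppose $\cA_k$ is continuous at $\Phi$. Then (i) holds by Theorem \ref{bubble}. By \eqref{excess} and Theorem \ref{PYfacts}, all factors in the iteration of \eqref{thematic} may be taken in $X$. So $\Theta_*,\Xi_*\in X_+$. If (ii) fails, there are very badly approximable $G_\nu$ with $\|G_\nu\|_X=1$ and $\|\pP_-G_\nu\|_X\to0$. Then $\|G_\nu\|_\infty=\|H_{G_\nu}\|\to0$. For large $\nu$ the functions $U_\nu=U+\Xi_*G_\nu\Theta_*^t$ from \eqref{fill} satisfy the hypotheses of Lemma \ref{transfer}. Hence $G_\nu=\Xi_*^*(U_\nu-U)\overline\Theta_*\to0$ in $X$, a contradiction.

Conversely, assume (i) and (ii), and let $\Phi_\nu\to\Phi$ in $X$. The argument leading to \eqref{reduced} applies again, and now $B_\nu\to B$ and $\Lambda_\nu\to\Lambda$ in $X$. It remains to deduce from \eqref{reduced} that $U_\nu\to U$ in $X$ along a subsequence. We use induction on $r$. If $U=0$, the conclusion is immediate from (ii).

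Let $U\neq0$. Choose maximizing vectors $\xi_\nu$ of $H_{U_\nu}$ with $\|\xi_\nu\|_X=1$. On $X_+$, the operators $H_{U_\nu}^*H_{U_\nu}$ converge in norm to the compact operator $H_U^*H_U$. So a subsequence of $\{\xi_\nu\}$ converges in $X$ to a maximizing vector $\xi$ of $H_U$. Then $\eta_\nu=\bar z\overline{H_{U_\nu}\xi_\nu}/t_0(U_\nu)$ converges in $X$ as well. By Theorem \ref{PYfacts}(b), neither limit has a zero in $\overline\D$.

Let $h_\nu$ be the outer function with $|h_\nu|=\|\xi_\nu\|=\|\eta_\nu\|$ on $\T$ and $h_\nu(0)>0$. By the holomorphic functional calculus and the continuity of $\pP_+$, both $h_\nu$ and $h_\nu^{-1}$ converge in $X$. Hence so do
\[
v_\nu=\xi_\nu/h_\nu,\qquad w_\nu=\eta_\nu/h_\nu,\qquad u_\nu=\bar z\bar h_\nu/h_\nu,\qquad R_\nu=t_0(U_\nu)u_\nu\bar w_\nu v_\nu^*.
\]
If $r=1$, then $U_\nu=R_\nu$ and we are done. Otherwise Theorem \ref{PYfacts}(c) gives completions $\Theta_\nu\to\Theta$ and $\Xi_\nu\to\Xi$ in $X$, and \eqref{thematic} reads
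\[
U_\nu=R_\nu+\Xi_\nu G_\nu\Theta_\nu^t,\qquad U=R+\Xi G\Theta^t,\qquad R=\lim R_\nu.
\]

The function $\Theta$ has full column rank on $\overline\D$, so it has a left inverse $L$ in $X_+$. Then $L_\nu=(L\Theta_\nu)^{-1}L$ are left inverses of $\Theta_\nu$ which converge in $X_+$. In the same way $\Xi_\nu$ has convergent left inverses $M_\nu$. Therefore
\[
\pP_-G_\nu=\pP_-\bigl(M_\nu\,\pP_-(U_\nu-R_\nu)\,L_\nu^t\bigr)\to\pP_-G\quad\text{in }X.
\]
The function $G$ has size $(m-1)\times(n-1)$ and $\rho-1$ non-zero superoptimal singular values, and $e(G)=0$ by \eqref{excess}. So it satisfies (i) and (ii). By induction $G_\nu\to G$ along a subsequence, and hence $U_\nu\to U$.
\end{proof}

We close with three consequences.

\begin{cor}
Let $X$ be a Peller--Young algebra which embeds compactly in $C(\T)$, for instance a separable H\"older--Zygmund class, or $B_p^s$ with $1\leq p<\infty$ and $s>1/p$. Then $\cA_k$ is continuous at $\Phi$ if and only if $e(\Phi)=0$ and $t_{r-1}(\Phi)>0$. In particular, the converse of Theorem 1.1 of \cite{PY3} holds in $X$ for all $m$ and $n$.
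\end{cor}

\begin{proof}
Let $\theta_\nu$ be as in the proof of Theorem \ref{bubble}. The scalar functions $\bar z^2\theta_\nu$ are very badly approximable, and $\pP_-(\bar z^2\theta_\nu)$ is bounded in $X$. Since $\theta_\nu(\zeta_0)=-1$ and $\theta_\nu\to1$ elsewhere, no subsequence converges uniformly. So $\|\bar z^2\theta_\nu\|_X\to\infty$. Bordering these functions with zeros shows that $\cA_0$ is unbounded in every size.
\end{proof}

\begin{cor}
In each of the spaces $X$, the functions with $e(\Phi)=0$ and $t_{r-1}(\Phi)>0$ form an open dense subset of the domain of $\cA_k$, and $\cA_k$ is continuous on this subset.
\end{cor}

\begin{proof}
Continuity follows from Theorems \ref{mainP} and \ref{mainX}. Let $\Phi$ be in the set, $\Phi_\nu\to\Phi$, and $0<\sigma<t_{r-1}(\Phi)$. Theorem \ref{suffT} and Lemma \ref{compact} give $t_{r-1}(\Phi_\nu)>\sigma$ and $\dim\cE^\sigma(\Phi_\nu)\leq r$ for large $\nu$. So the set is open.

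By \eqref{drop} and Lemma \ref{transfer}, an arbitrarily small perturbation lowers a positive excess by one. Once the excess is zero, if $\rho<r$, apply Lemma \ref{transfer} to \eqref{fill} with $G=\eps\bar zJ$, where $J$ is a constant matrix of full rank. All indices then equal $1$ and no $t_j$ with $j<r$ vanishes.
\end{proof}

In the setting of \cite{C}, the continuity points are the functions for which Condori's lower bound for the index is attained.

\begin{cor}
Let $m=n$ and $t_{n-1}(\Phi)>0$. In each of the spaces $X$, the operator $\cA_k$ is continuous at $\Phi$ if and only if
\[
\ind T_{\Phi-\cA_k\Phi}=2k+n.
\]
\end{cor}

\begin{proof}
The function $U$ is very badly approximable and has $n$ non-zero superoptimal singular values. So $T_U$ is Fredholm with $\ind T_U=\dim\ker T_U$, by Theorem 4.1 of \cite{C}. This kernel is $\cE^{t_{n-1}}(U)$, of dimension $n+e(\Phi)$. As in \cite{C}, $\ind T_\Psi=\ind T_U+2k$. Now apply Theorems \ref{mainP} and \ref{mainX}.
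\end{proof}

\end{document}
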